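\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}

\newcommand{\pfover}{\ \ $\diamond$}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\oo}{{\mathbf o}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fJ}{{\mathfrak J}}
\newcommand{\Sing}{\operatorname{SS}}
\newcommand{\Cyc}{\operatorname{CC}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ldeg}{\stackrel{\rm deg}{\leq}}
\newcommand{\lmv}{\stackrel{\rm mv}{\leq}}

\begin{document}

\centerline{\Large\bf SOMMERS DUALITY AND DEGENERATIONS}\vspace{.2em}
\centerline{\Large\bf OF UNRAMIFIED NILPOTENT ORBITS}
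\vspace{1em}
\centerline{Claude. Autonomous unpublished manuscript}

\begin{abstract}\noindent
The nilpotent orbits of a split reductive group over the maximal
unramified extension of a $p$-adic field are ordered by closure in the
valuation topology. Sommers duality attaches to each of them a
nilpotent orbit of the complex dual group, and Okada conjectured that
this map reverses the order.

We prove the conjecture for every root system, for all sufficiently
large $p$, and also over $\CC((t))$. We factor a degeneration into
simple moves in the building, and show that each move respects the
Kazhdan--Lusztig order on the affine Weyl group. The argument is
uniform in the type. It also describes Sommers duality in terms of
singular supports of sheaves on the moduli stack of parabolic bundles
over $\PP^1$.
\end{abstract}

\section{Introduction}

\subsection{Nilpotent orbits over a valued field}

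Let $K$ be the maximal unramified extension of a $p$-adic field $k$, or
else the field $\CC((t))$. In both cases $K$ is discretely valued, with
a uniformizer $\varpi$ and an algebraically closed residue field. Let
$G$ be a split connected reductive group over $K$, with Lie algebra
$\fg$. In the $p$-adic case we always assume that $p$ exceeds a bound
depending only on the root datum.

The group $G(K)$ has finitely many orbits on the nilpotent elements of
$\fg(K)$, called the {\it unramified nilpotent orbits}. We say that
$\OO_2$ {\it degenerates} to $\OO_1$, written $\OO_1\ldeg\OO_2$, if
$\OO_1$ lies in the closure of $\OO_2$ for the valuation topology. For
example, ${\rm SL}_2(K)$ has three orbits, represented by
$$
\begin{pmatrix}0&0\\0&0\end{pmatrix},\qquad
\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
\begin{pmatrix}0&\varpi\\0&0\end{pmatrix}.
$$
The last two become equal over $\overline K$, but neither degenerates to
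the other. In higher rank, an inclusion of orbit closures over
$\overline K$ may hold for some choices of $K$-orbits and fail for
others.

Closure orders of this kind enter the definition of the wavefront set of
a representation. Djokovi\'c \cite{djokovic} described them for the real
classical groups. Tsai \cite{tsai} showed that, already for $p$-adic
${\rm Sp}_4$, the valuation topology and the Zariski topology lead to
different wavefront sets.

\subsection{Duality}

Recall first the situation over $\CC$. There is an order-reversing map
from the nilpotent orbits of $G$ to those of the dual group $G^\vee$,
due to Lusztig, Spaltenstein, Barbasch and Vogan
\cite{spaltenstein}, \cite{bv3}. Its image consists only of the special
orbits. Sommers \cite{sommers} extended it to a surjective map, defined
on pairs formed by an orbit and a conjugacy class in its component
group. Okada \cite{okada} showed that these pairs parametrize the
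unramified orbits. He thus obtained a canonical surjection
$$
d_S:\ \{\text{unramified nilpotent orbits of }G\}
\longrightarrow\{\text{nilpotent orbits of }G^\vee(\CC)\},
$$
which we recall in \S\ref{lifts}. In the Introduction of \cite{okada} he
conjectured that $d_S$ reverses the closure orders. We prove this:
$$
\OO_1\ldeg\OO_2\quad\Longrightarrow\quad d_S(\OO_1)\geq d_S(\OO_2).
$$
In the $p$-adic case our bound on $p$ comes from a transfer principle.
We do not make it explicit, and it may be larger than the bound needed
to define $d_S$.

The question matters for the following reason. Okada replaced the
degeneration order by Achar's preorder \cite{achar}, which $d_S$
reverses by definition, and used this to define the {\it canonical
unramified wavefront set} of a depth-zero representation. This invariant
has since been computed for large classes of representations
\cite{cmo}. It is defined through restriction to parahoric subgroups,
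and its expected description by the local character expansion was
conditional on the conjecture. That description is now a theorem
(\S\ref{padic}).

\subsection{Examples ${\rm Sp}_4$, $F_4$}

Every unramified orbit is lifted from the reductive quotient of a
parahoric subgroup. For ${\rm Sp}_4$ there are seven orbits. Each one is
the lift of a regular nilpotent orbit in such a quotient $L$:
$$
\begin{array}{c|ccccc}
\text{Jordan type}&(1^4)&(2,1,1)&(2,2)&(2,2)&(4)\\
\text{number of orbits}&1&2&1&1&2\\
\text{roots of }L&\emptyset&C_1&A_1&C_1\times C_1&C_2\\ \hline
d_S&(5)&(3,1,1)&(3,1,1)&(2,2,1)&(1^5)
\end{array}
$$
By the computation in \cite[\S2]{tsai}, the orbit lifted from
$C_1\times C_1$ is a degeneration of both regular orbits. Yet it is
maximal in every reductive quotient from which it arises. So the
degeneration order is not generated by the closure orders of these
quotients, and the conjecture does not reduce directly to its
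counterpart over an algebraically closed field.

Now let $G$ be of type $F_4$. Let $\OO_1$ and $\OO_2$ be lifted from the
regular orbits in quotients of types $A_3+\tilde A_1$ and $C_3$. Over
$\overline K$ they have types $F_4(a_3)$ and $C_3$, and the first lies
in the closure of the second. Their duals are $A_2+\tilde A_1$ and
$\tilde A_2$, which are incomparable (see the tables in \cite{sommers}
and \cite{carter}). Our theorem therefore shows that $\OO_2$ does not
degenerate to $\OO_1$ over $K$.

\subsection{Structure of the paper}

Our Move Theorem is modelled on Magyar's work on two flags and a line
\cite{magyar}. He traps a degeneration order between an order generated
by simple moves and an order given by rank numbers. His main step is an
induction which makes one move at a time while preserving a domination
condition.

In our setting a simple move crosses one wall of the building, and we
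show in \S\ref{galleries} that these moves account for all
degenerations. The role of the rank numbers is played by the two-sided
cells of the affine Weyl group. The condition to be preserved is that
our nilpotent element, viewed as a Higgs field on $\PP^1$, lies in the
singular support of a sheaf from a suitable cell. We state the results
in \S\ref{results}, and reduce the case $K=\CC((t))$ to three lemmas.
These are proved by geometric arguments in \S\ref{geom} and a
computation in the Hecke algebra in \S\ref{combin}. In \S\ref{padic} we
pass to $p$-adic fields.

Several ingredients have precedents. The relation between singular
supports and primitive ideals on one flag variety is due to Borho and
Brylinski \cite{bb}. Saturating Lagrangians along projective lines goes
back to Kazhdan and Lusztig \cite{kltop}. F\ae rgeman and Raskin
\cite{fr} use Hecke operators to move within the global nilpotent cone,
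and Dhillon and F\ae rgeman \cite{df} relate cells to singular supports
of categorical representations. We rely in an essential way on the
theorems of Lusztig \cite{lusztig} and Bezrukavnikov \cite{bez} about
affine cells.

\section{Results}\label{results}

\subsection{One flag variety}

We begin with the finite theory, which also fixes our conventions. For a
Coxeter group, the Hecke algebra has basis $T_y$ with
$(T_s+1)(T_s-q)=0$, and we put $H_z=\sum_y P_{y,z}(q)\,T_y$, where the
$P_{y,z}$ are the Kazhdan--Lusztig polynomials. The preorder $\leq_R$ is
generated by the relations $w\leq_R u$ whenever $H_w$ occurs in $H_uH_s$
for a simple reflection $s$. The preorder $\leq_L$ is defined with
$H_sH_u$, and $\leq_{LR}$ is generated by both. The identity is the
largest element, and $vz\leq_L z$ whenever $\ell(vz)=\ell(v)+\ell(z)$.

Let $L$ be a complex connected reductive group, with Lie algebra $\fl$,
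opposite Borel subgroups $B,B^-$, and Weyl group $W_L$. We identify
$\fl$ with its dual. The {\it Springer representation} of an orbit is
the one attached to the trivial local system, normalized so that the
regular orbit gives the trivial representation. For $z\in W_L$, let
$E(z)$ be the special representation of the two-sided cell of $z$, and
let $\oo(z)$ be the orbit with Springer representation $E(z)$. The
orbits $\oo(z)$ are the special orbits, and $\oo(1)$ is regular. We use
three known facts.
\begin{itemize}
\item[(F1)] The Lusztig--Spaltenstein map $d$ is an order-reversing map
from the nilpotent orbits of $\fl$ onto the special ones. We have
$d^2(\oo)\geq\oo$, with equality if $\oo$ is special
\cite{spaltenstein}.
\item[(F2)] $\oo(z)\leq\oo(z')$ if and only if $z\leq_{LR}z'$
\cite{bv3}, \cite{geck}.
\item[(F3)] Let $M_z$ be the intersection cohomology $D$-module of
$\overline{B^-zB/B}$. Let $\fJ_z\subset U(\fl)$ be the annihilator of
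its global sections, and $\mu:T^*(L/B)\to\fl$ the moment map. Then the
zero set of ${\rm gr}\,\fJ_z$ and the set $L\cdot\mu(\Sing M_z)$ are
both equal to the closure of $d(\oo(z))$ \cite{bv12}, \cite{joseph},
\cite{bb}.
\end{itemize}
Here $\Sing$ denotes singular support. For instance, $M_1$ is the
structure sheaf and $d(\oo(1))=0$.

\subsection{Lifts and cells}\label{lifts}

A facet $F$ of the building of $G(K)$ has a parahoric subalgebra
$\fp_F$, with pro-nilpotent radical $\fu_F$. The quotient
$\fl_F=\fp_F/\fu_F$ is the Lie algebra of a reductive group $L_F$ over
the residue field. The image of $e\in\fp_F$ in $\fl_F$ is its {\it
residue} $e_F$. The alcoves $C$ having $F$ as a face correspond to the
Borel subgroups of $L_F$, and $\fu_C/\fu_F$ is the corresponding
nilradical.

Fix a standard apartment and an alcove $C_0$ in it. Let $W$ be the Weyl
group and $W_a$ the affine Weyl group. The faces $F_J$ of $C_0$ are
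indexed by the sets $J$ of simple reflections for which $W_J$ is finite.
We write $\fp_J,\fu_J,\fl_J,L_J$ accordingly, and regard $W_J$ as a
subgroup of $W$. Nilpotent orbits in $\fl_J$ are identified with complex
orbits by their weighted Dynkin diagrams.

A nilpotent $x\in\fl_F$ belongs to an ${\mathfrak{sl}}_2$-triple, which
lifts to a triple in $\fp_F$. The $G(K)$-orbit of the lifted element is
denoted $\LL_F(x)$. This construction is well defined and
$G(K)$-equivariant, and has the following properties \cite{bm},
\cite{debacker}, \cite{sommers}, \cite{okada}.
\begin{itemize}
\item[(L1)] The orbit $\LL_F(x)$ meets $x+\fu_F$, and it lies in the
closure of every nilpotent orbit which meets $x+\fu_F$.
\item[(L2)] Every unramified orbit has the form
$\LL_J(x):=\LL_{F_J}(x)$.
\item[(L3)] If $d(L_J\cdot x)=\oo(z)$ with $z\in W_J$, then
$d_S(\LL_J(x))$ is the orbit of $G^\vee$ whose Springer representation
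is the truncated induction $j_{W_J}^W E(z)$.
\end{itemize}
The reader may take (L3) as the definition of $d_S$.

Lusztig's bijection between the two-sided cells of $W_a$ and the
nilpotent orbits of $G^\vee$ assigns an orbit $\OO^\vee(w)$ to each
$w\in W_a$. We need two of its properties.
\begin{itemize}
\item[(C1)] For $z\in W_J$, the Springer representation of
$\OO^\vee(z)$ is $j_{W_J}^WE(z)$ \cite[\S6]{lusztig}.
\item[(C2)] $w\leq_{LR}u$ if and only if $\OO^\vee(w)\leq\OO^\vee(u)$
\cite{bez}.
\end{itemize}

\begin{lemma}\label{compare}
Let $x\in\fl_J$ be nilpotent. If $z\in W_J$ and
$x\in\overline{d(\oo(z))}$, then $d_S(\LL_J(x))\geq\OO^\vee(z)$. There
is such a $z$ for which equality holds.
\end{lemma}

\noindent{\it Proof.} Write $d(L_J\cdot x)=\oo(z')$. Then
$d_S(\LL_J(x))=\OO^\vee(z')$ by (L3) and (C1), and
$x\in\overline{d(\oo(z'))}$ by (F1). This proves the second assertion.
If $x\in\overline{d(\oo(z))}$, then (F1) gives
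$\oo(z')\geq d^2(\oo(z))=\oo(z)$. By (F2) we have $z\leq_{LR}z'$ in
$W_J$, hence in $W_a$. Now apply (C2).\pfover

\subsection{Simple moves}

A {\it marked element} is a pair $(C,e)$, where $C$ is an alcove and
$e\in\fu_C$ is nilpotent. Its residue at each face of $C$ is nilpotent.
Conversely, if a nilpotent $e\in\fp_F$ has nilpotent residue, then
$(C,e)$ is marked for some alcove $C$ with face $F$. By (L1) and (L2),
every nilpotent element can therefore be marked.

Suppose $P$ is a panel (a face of codimension one) of $C$, and $e_P=0$.
A {\it simple move} replaces $(C,e)$ by $(C',e)$, where $C'$ is another
alcove with face $P$. The result is marked, since
$e\in\fu_P\subset\fu_{C'}$.

We write $\OO_1\lmv\OO_2$ if, starting from any marked element $(C,e)$
with $e\in\OO_2$, some sequence of simple moves leads to a pair $(C',e)$
such that $\LL_F(e_F)=\OO_1$ for a face $F$ of $C'$.

\medskip\noindent{\bf Move Theorem}\ \ {\it For unramified nilpotent
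orbits,}
$$
\OO_1\ldeg\OO_2\quad\Longleftrightarrow\quad\OO_1\lmv\OO_2.
$$

\noindent{\bf Duality Theorem}\ \ {\it Let $K=\CC((t))$, or let $K$ be
the maximal unramified extension of a $p$-adic field with $p$ larger
than a constant depending only on the root datum of $G$. Then}
$$
\OO_1\ldeg\OO_2\quad\Longrightarrow\quad d_S(\OO_1)\geq d_S(\OO_2).
$$

The converse fails, as the two regular orbits of ${\rm SL}_2$ show.

It suffices to prove the Duality Theorem when $G$ is simple and simply
connected. Indeed, let $G_{sc}$ be the simply connected cover of the
derived group. A $G(K)$-orbit is a finite union of $G_{sc}(K)$-orbits,
and these all have the same dual by (L3). If $\OO_1\ldeg\OO_2$, then a
point of $\OO_1$ lies in the closure of one of the $G_{sc}(K)$-orbits in
$\OO_2$. For $G_{sc}$, the orbits, their closures and their duals are
products over the simple factors.

\subsection{Singular supports}\label{supports}

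In this subsection and the next, and in \S\S\ref{geom}--\ref{combin},
$K=\CC((t))$ and $G$ is a simple simply connected complex group. Let
$I^-\subset G(\CC[t^{-1}])$ be the Iwahori subgroup opposite to $C_0$.
Its nilpotent radical $\fu^-$ consists of the polynomials in $t^{-1}$
whose constant term lies in the span of the negative root spaces.

Let $\BB$ be the moduli stack of $G$-bundles on $\PP^1$ with Borel
reductions at $0$ and $\infty$. Let $\BB_J$ be the analogous stack with
the structure at $0$ replaced by a parahoric structure of type $J$.
These stacks are smooth and locally of finite type \cite{heinloth}. The
stack $\BB$ is the quotient of Kashiwara's flag scheme by an Iwahori
subgroup. We recall their standard properties.
\begin{itemize}
\item[(B1)] A facet $F$ of type $J$ determines a point $b(F)$ of
$\BB_J$, by gluing to the trivial bundle on $\PP^1\setminus\{0\}$. The
isomorphism classes of points are the $I^-$-orbits of such facets, and
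the automorphism group of $b(F)$ is the stabilizer of $F$ in $I^-$. In
particular, $\BB$ is stratified by the points $b(wC_0)$, $w\in W_a$.
These have codimension $\ell(w)$ and connected automorphism groups.
\item[(B2)] The map $\pi_J:\BB\to\BB_J$ is the flag bundle of an
$L_J$-torsor. Its fibre over $b(F)$ is the flag variety of $L_F$, whose
points are the alcoves with face $F$.
\item[(B3)] The pairing ${\rm Res}\,\langle\ ,\ \rangle\,dt/t$, formed
with the Killing form, identifies the cotangent space at $b(F)$ with
$\fu_F\cap\fu^-$. For a face $F$ of $C$, pullback by $\pi_J$ is the
inclusion $\fu_F\cap\fu^-\subset\fu_C\cap\fu^-$. The restriction of a
covector $e\in\fu_C\cap\fu^-$ to the fibre has moment image $e_F$.
\end{itemize}
Every $e\in\fu_C\cap\fu^-$ is nilpotent. For we may take $C=wC_0$, and
then $e$ is a sum of root vectors for affine roots which are positive on
$C$ and negative on $C_0$. The gradients of these roots lie in an open
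half-space. Thus covectors on $\BB$ are given by marked elements.

Let $\II_w$ be the intersection complex of the closure of the stratum
$w$, shifted so that it lies in degree $0$ on that stratum. Up to shift,
these are all the simple perverse sheaves on $\BB$. Singular supports
are defined, as usual, on smooth charts. Put
$$
\Lambda_w:=\{\,(C,e)\mid e\in\fu_C\cap\fu^-\text{ lies in }
\Sing(\II_w)\text{ at }b(C)\,\}.
$$

\noindent{\bf Support Theorem}\ \ {\it For every unramified nilpotent
orbit $\OO$, the set
$$
\{\,\OO^\vee(w)\mid (C,e)\in\Lambda_w
\text{ for some }C\text{ and some }e\in\OO\,\}
$$
has a largest element, and this element is $d_S(\OO)$.}

\subsection{Strategy of proof}

Three lemmas govern the beginning, the steps, and the end of a chain of
moves.

\begin{lemma}\label{start}
For every $\OO$, there exist $w\in W_a$ and $(C,e)\in\Lambda_w$ with
$e\in\OO$ and $\OO^\vee(w)=d_S(\OO)$.
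\end{lemma}

\begin{lemma}\label{step}
If $(C,e)\in\Lambda_w$, and $(C',e)$ is obtained from it by a simple
move, then $(C',e)\in\Lambda_u$ for some $u$ with $w\leq_R u$.
\end{lemma}

\begin{lemma}\label{finish}
If $(C,e)\in\Lambda_w$ and $F$ is a face of $C$, then
$d_S(\LL_F(e_F))\geq\OO^\vee(w)$.
\end{lemma}

Let us deduce the Duality and Support Theorems over $\CC((t))$. Suppose
$\OO_1\ldeg\OO_2$, and let $(C,e)\in\Lambda_w$ be any pair with
$e\in\OO_2$. By the Move Theorem, a chain of simple moves leads to a
pair $(C',e)$ with $\LL_F(e_F)=\OO_1$ for a face $F$ of $C'$. Applying
Lemma \ref{step} at each move, we get $(C',e)\in\Lambda_u$ with
$w\leq_Ru$. Lemma \ref{finish} and (C2) now give
$$
d_S(\OO_1)\ \geq\ \OO^\vee(u)\ \geq\ \OO^\vee(w).
$$
Choosing $(C,e)$ and $w$ as in Lemma \ref{start}, we obtain the Duality
Theorem. Taking $\OO_1=\OO_2$, we obtain the upper bound in the Support
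Theorem, and Lemma \ref{start} says that this bound is attained.

\section{Proof of the Move Theorem}\label{galleries}

If $\OO_1\lmv\OO_2$, then $\OO_1=\LL_F(e_F)$ for some
$e\in\OO_2\cap\fp_F$. Since $e$ lies in the coset $e_F+\fu_F$, we have
$\OO_1\ldeg\OO_2$ by (L1).

Conversely, suppose $\OO_1=\LL_J(x)\ldeg\OO_2$, and let $(C,e)$ be
marked with $e\in\OO_2$. The coset $x+\fu_J$ is open and meets $\OO_1$,
so it contains $\Ad(g)e$ for some $g\in G(K)$. Put $F=g^{-1}F_J$. Then
$e\in\fp_F$, the residue $e_F$ is nilpotent, and $\LL_F(e_F)=\OO_1$.
Choose an alcove $C'$ with face $F$ such that $e\in\fu_{C'}$.

We claim that any minimal gallery from $C$ to $C'$ is a sequence of
simple moves. Choose an apartment containing $C$ and $C'$; it contains
the gallery. Decompose $e$ under the corresponding torus, using a
Chevalley basis. Each nonzero root component is a unit times
$\varpi^nX_\alpha$, and so determines an affine root $\alpha+n$. For a
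facet $F'$ of this apartment, we have $e\in\fu_{F'}$ exactly when the
Cartan component of $e$ has positive valuation and all these affine
roots are positive on $F'$.

These conditions hold for $C$ and $C'$. A half-apartment which contains
both ends of a minimal gallery contains the whole gallery. So each of
our affine roots is positive on every alcove of the gallery, and hence
on the panel $P$ between two consecutive alcoves. Thus $e\in\fu_P$, as
claimed.\pfover

\section{Geometry of marked elements}\label{geom}

In this section we prove Lemmas \ref{start} and \ref{finish}, and the
geometric half of Lemma \ref{step}. The affine root spaces which vanish
on $F_J$, together with the constant Cartan subalgebra, span a copy of
$\fl_J$ inside $\fg[t,t^{-1}]$. Similarly $L_J\subset G(\CC[t,t^{-1}])$.
With this embedding, a nilpotent $x\in\fl_J$ belongs to $\LL_J(x)$.

\medskip\noindent{\it Proof of Lemma \ref{start}.} Write
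$\OO=\LL_J(x)$ and $L=L_J$. By Lemma \ref{compare}, we may choose
$z\in W_J$ with
$$
x\in\overline{d(\oo(z))},\qquad \OO^\vee(z)=d_S(\OO).
$$
The cotangent space of $\BB_J$ at $b(F_J)$ is $\fu_J\cap\fu^-=0$, so
this point is open. Its automorphism group is the negative Borel
subgroup $B^-$ of $L$. Its preimage in $\BB$ is therefore the open
substack $B^-\backslash L/B$. On the chart $L/B$, the complex $\II_z$
corresponds to the $D$-module $M_z$.

By (F3), some covector in $\Sing(M_z)$ has moment image an
$L$-conjugate of $x$. It is the pullback of a covector
$(C,e)\in\Lambda_z$, where $C$ has face $F_J$. Now
$e\in\fp_J\cap\fu^-\subset\fl_J$, so $e$ is equal to its own residue at
$F_J$. By (B3), $e$ is $L$-conjugate to $x$. Hence $e\in\OO$.\pfover

\medskip\noindent{\it Proof of Lemma \ref{finish}.} Let $J$ be the type
of $F$, and $L=L_J$. Write $w=vz$, where $z\in W_J$ and $v$ is the
shortest element of $wW_J$. We will show that, when $\fl_F$ is
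identified with $\fl$ by an element of $G(K)$ carrying $F$ to $F_J$,
\begin{equation}\label{residue}
e_F\in\overline{d(\oo(z))}.
\end{equation}
This suffices. For Lemma \ref{compare} then gives
$d_S(\LL_F(e_F))\geq\OO^\vee(z)$, and $\OO^\vee(z)\geq\OO^\vee(w)$
because $w\leq_Lz$.

Let $\beta=b(vF_J)$. The support of $\II_w$ lies over the closure of
$\beta$. Use $v$ to identify the fibre of $\pi_J$ over $\beta$ with
$L/B$. The automorphism group of $\beta$ acts on this fibre through the
subgroup generated by the maximal torus and the root groups of those
roots $a$ of $L$ with $va<0$. As $v$ is shortest in its coset, this
subgroup is $B^-$. The stratum $vy$ ($y\in W_J$) therefore meets the
fibre in $B^-yB/B$. So over $\beta$, the complex $\II_w$ is given by
$M_z$.

Choose a smooth map $U\to\BB_J$ whose image contains $b(F)$, with $U$
affine and with the $L$-torsor of (B2) trivial on $U$. Then
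$U\times L/B$ is a smooth chart of $\BB$. Let $M$ be the $D$-module on
this chart corresponding to $\II_w$. Let $N$ be the direct image of the
sheaf $M$ under the projection to $U$. It carries commuting actions of
$D_U$ and of the enveloping algebra $U(\fl)$.

Claim: the ideal $\fJ_z$ annihilates $N$.

Let $S\subset U$ be the preimage of $\beta$, a smooth locally closed
subvariety, and let $U^\circ=U\setminus(\overline S\setminus S)$. Since
$M$ is a minimal extension, it has no nonzero local section supported
over $\overline S\setminus S$. So it is enough to prove the Claim over
$U^\circ$.

There, by Kashiwara's equivalence, $M$ is the direct image of a
$D$-module $M_S$ on $S\times L/B$. Let $N_S$ be the direct image of the
sheaf $M_S$ on $S$. Then $N$ is locally generated from $N_S$ by
derivatives normal to $S$ in $U$. These commute with $U(\fl)$, so it is
enough to treat $N_S$.

\'Etale locally on $S$, our trivialization of the torsor differs from
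one pulled back from $\beta$ by a map $g:S\to L$. Hence $N_S$ is locally
the tensor product of the structure sheaf of $S$ with
$\Gamma(L/B,M_z)$, with the action of $U(\fl)$ twisted by $\Ad(g)$. The
two-sided ideal $\fJ_z$ is stable under $\Ad(L)$ and kills
$\Gamma(L/B,M_z)$. This proves the Claim.

Since $U$ is affine, the Beilinson--Bernstein theorem \cite{beilinson}
shows that $M$ is generated by its global sections. Take finitely many
generators $m_i$. Each is killed by $\fJ_z$, so the symbols of the
elements of $\fJ_z$ vanish on each $\Sing(Dm_i)$, and thus on
$\Sing(M)$. These symbols are the pullbacks of the elements of
${\rm gr}\,\fJ_z$ under the map
$$
T^*(U\times L/B)\longrightarrow T^*(L/B)\stackrel{\mu}{\longrightarrow}\fl.
$$
By (B3), this map takes our covector $(C,e)$ to $e_F$. Now
(\ref{residue}) follows from (F3).\pfover

\medskip
The next lemma describes what a simple move does to singular supports.
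It must apply to every covector, not only to generic ones.

\begin{lemma}\label{line}
Let $\pi:X\to Y$ be a $\PP^1$-bundle of smooth complex varieties, $\FF$
a perverse sheaf on $X$, and $\eta\in T^*_yY$. Suppose that
$\pi^*\eta\in\Sing(\FF)$ at one point of $\pi^{-1}(y)$. Then either this
holds at every point of $\pi^{-1}(y)$, or $\eta\in\Sing(R\pi_*\FF)$.
\end{lemma}

\noindent{\it Proof.} We may assume that $Y$ is connected, of dimension
$n$. Let $D=X\times_YT^*Y$, a smooth divisor in $T^*X$, and let
$\rho:D\to T^*Y$ be the projection, a $\PP^1$-bundle. Put
$Z=\Sing(\FF)\cap D$ and $\Omega=\rho(D\setminus Z)$. Then $\Omega$ is
open, and $Z$ is finite over $\Omega$. If the first alternative fails,
then $\eta\in\Omega\cap\rho(Z)$.

No component of $\Sing(\FF)$ which meets $\rho^{-1}(\Omega)$ is
contained in $D$. Such a component would have dimension $n+1$, and by
finiteness so would its image in $T^*Y$. But this image would be
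isotropic, since the symplectic form of $T^*X$ restricts on $D$ to the
pullback of that of $T^*Y$. This is impossible.

As $\FF$ is perverse, its characteristic cycle $\Cyc(\FF)$ is effective,
with support $\Sing(\FF)$. Over $\Omega$ it meets the divisor $D$
properly, so there $D\cdot\Cyc(\FF)$ is an effective $n$-cycle with
support $Z$. The direct image formula for characteristic cycles
(\cite[\S9.4]{ks}, \cite{ginzburg}) states that
$$
\Cyc(R\pi_*\FF)=\pm\,\rho_*\big(D\cdot\Cyc(\FF)\big).
$$
Over $\Omega$ the right side is, up to sign, the image of an effective
cycle under a finite map. So its support there is all of
$\rho(Z)\cap\Omega$, which contains $\eta$. The support of the left side
lies in $\Sing(R\pi_*\FF)$.\pfover

\section{Combinatorics of cells}\label{combin}

To finish Lemma \ref{step}, we must identify the sheaves produced by the
second alternative of Lemma \ref{line}. For a simple reflection $s$ of
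$W_a$, let $\pi_s:\BB\to\BB_{\{s\}}$ be the $\PP^1$-bundle of (B2), and
put $\Theta_s=\pi_s^*R\pi_{s*}$.

The inverse Kazhdan--Lusztig polynomials $Q_{w,y}$ vanish unless
$w\leq y$ in the Bruhat order, and are defined by
\begin{equation}\label{inverse}
\sum_y(-1)^{\ell(y)-\ell(w)}Q_{w,y}P_{y,z}=\delta_{w,z}.
\end{equation}
By a theorem of Kashiwara and Tanisaki \cite{kt}, the stalk of $\II_w$
on the stratum $y$ has no odd cohomology, and
$\sum_i\dim{\mathcal H}^{2i}(\II_w)_y\,q^i=Q_{w,y}$. The following
consequence is the familiar multiplication rule in a dual form. We
include the proof, since the direction of the inequality is important.

\begin{lemma}\label{hecke}
The complex $\Theta_s\II_w$ is a locally finite direct sum of shifts of
complexes $\II_u$ with $w\leq_Ru$.
\end{lemma}

\noindent{\it Proof.} For a complex $\FF$ with even stalks, let
$f_\FF(y)$ be the Poincar\'e polynomial of its stalk on the stratum $y$,
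as above. Define a linear form on the Hecke algebra by
$\lambda_\FF(T_y)=(-1)^{\ell(y)}f_\FF(y)$. Formula (\ref{inverse}) says
that
\begin{equation}\label{dual}
\lambda_{\II_w}(H_z)=(-1)^{\ell(w)}\delta_{w,z}.
\end{equation}

Suppose $y<ys$. A fibre of $\pi_s$ through the stratum $y$ consists of
an affine line in that stratum and a point in the stratum $ys$. So
$\Theta_s\FF$ has even stalks, and
$$
f_{\Theta_s\FF}(y)=f_{\Theta_s\FF}(ys)=q\,f_\FF(y)+f_\FF(ys).
$$
On the other hand,
$$
T_y(q-T_s)=qT_y-T_{ys},\qquad T_{ys}(q-T_s)=T_{ys}-qT_y.
$$
Since $H_s=1+T_s$, comparison of these formulas gives, for every $h$,
\begin{equation}\label{theta}
\lambda_{\Theta_s\FF}(h)=\lambda_\FF\big(h\,(q+1-H_s)\big).
\end{equation}

By the decomposition theorem, $\Theta_s\II_w$ is a locally finite sum of
shifts of the $\II_u$, and the shifts are even. Let $m_u(q)$ be the
graded multiplicity of $\II_u$. Evaluating at $H_u$, and using
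(\ref{dual}) and (\ref{theta}), we find
$$
(-1)^{\ell(u)}m_u(q)=\lambda_{\II_w}\big((q+1)H_u-H_uH_s\big).
$$
If $m_u\neq0$, then either $u=w$, or $H_w$ occurs in $H_uH_s$. In both
cases $w\leq_Ru$.\pfover

\medskip\noindent{\it Proof of Lemma \ref{step}.} Let the move cross a
panel $P$ of type $s$. Then $e\in\fu_P\cap\fu^-$. By (B3), the covectors
$(C,e)$ and $(C',e)$ are the pullbacks of a single covector $\eta$ at
$b(P)$, taken at two points of the fibre of $\pi_s$. Apply Lemma
\ref{line} to a shift of $\II_w$, over a smooth chart of $\BB_{\{s\}}$.

In the first alternative $(C',e)\in\Lambda_w$, and we take $u=w$. In the
second, $\eta\in\Sing(R\pi_{s*}\II_w)$. Since $\pi_s$ is smooth,
$(C',e)$ then lies in $\Sing(\Theta_s\II_w)$. By Lemma \ref{hecke}, it
lies in $\Lambda_u$ for some $u$ with $w\leq_Ru$.\pfover

\medskip
This completes the proof of the Support Theorem, and of the Duality
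Theorem over $\CC((t))$.

\section{The $p$-adic case}\label{padic}

We use the Ax--Kochen--Ershov principle \cite{ax}, \cite{ershov} in the
following form. For each sentence $\sigma$ in the language of valued
fields there is an integer $N$ with this property: if a henselian valued
field has value group $\ZZ$ and an algebraically closed residue field of
characteristic $p>N$, then $\sigma$ holds in it if and only if $\sigma$
holds in $\CC((t))$. The maximal unramified extension of a $p$-adic
field is such a field, whatever its ramification over ${\mathbb Q}_p$.

\medskip\noindent{\it Proof of the Duality Theorem.} We may take $G$ to
be a simple simply connected Chevalley group. For each $J$, and each
nilpotent orbit of the complex Lie algebra of the same type as $\fl_J$,
choose a representative $x=\sum_\alpha c_\alpha X_\alpha$ belonging to
an ${\mathfrak{sl}}_2$-triple with rational coordinates. There are
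finitely many such pairs $(J,x)$. For large $p$, these triples reduce
modulo $p$ to triples with the same weighted Dynkin diagrams, and they
represent all the nilpotent orbits of $\fl_J$.

For a uniformizer $\varpi$ of $K$, put
$$
e_{J,x}(\varpi)=\sum_\alpha c_\alpha\,\varpi^{n_\alpha}X_\alpha,
$$
where $\alpha+n_\alpha$ is the affine root with gradient $\alpha$ which
vanishes on $F_J$. The substitution
$X_\alpha\mapsto\varpi^{n_\alpha}X_\alpha$ preserves brackets, because
$n_\alpha$ is linear in $\alpha$. So it lifts our triple to $\fp_J$, and
$e_{J,x}(\varpi)\in\LL_J(x)$. A change of uniformizer changes the
residue of this element only by conjugation by the torus of $L_J$, so it
does not change the orbit.

By (L1), and since $\fu_{J_1}$ is open, the relation
$\LL_{J_1}(x_1)\ldeg\LL_{J_2}(x_2)$ is equivalent to the following
statement:
\begin{quote}
There exist a uniformizer $\varpi$ and an element $g\in G(K)$ such that
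$\Ad(g)\,e_{J_2,x_2}(\varpi)-e_{J_1,x_1}(\varpi)\in\fu_{J_1}$.
\end{quote}
The group $G$ and its adjoint action are given by polynomials over
$\ZZ$, and $\fu_{J_1}$ is given by inequalities on the valuations of
coordinates. So this statement is a sentence in the language of valued
fields. Only finitely many such sentences occur. Hence, for large $p$,
each of these degenerations holds over $K$ exactly when it holds over
$\CC((t))$. By (L3), the orbit $d_S(\LL_J(x))$ is the same for both
fields. By (L2), we have accounted for all orbits, and the theorem
follows from the case $K=\CC((t))$.\pfover

\medskip
Finally we record the application to representations. Write
$\OO_1\leq_A\OO_2$ if $\OO_1$ lies in the Zariski closure of the
geometric orbit of $\OO_2$ and $d_S(\OO_1)\geq d_S(\OO_2)$. This is
Achar's preorder. Let $[\OO]$ denote the equivalence class of $\OO$
under it. The Duality Theorem shows that $\ldeg$ implies $\leq_A$.

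Let $G$ now be defined over $k$ and split over $K$, and let $V$ be an
irreducible depth-zero representation of $G(k)$. The local character
expansion of $V$ has a coefficient $c_\OO(V)$ for each nilpotent
$G(k)$-orbit $\OO$. Let $\OO_K$ be the unramified orbit containing
$\OO$. Consider two finite sets of unramified orbits. The first is
$\Sigma=\{\OO_K\mid c_\OO(V)\neq0\}$. The second, $\Sigma'$, consists of
the lifts of the geometric wavefront sets of the parahoric restrictions
of $V$. Okada proves that $\Sigma$ and $\Sigma'$ have the same maximal
elements for $\ldeg$. He defines the canonical unramified wavefront set
${}^K{\rm WF}(V)$ to be the set of maximal classes of elements of
$\Sigma'$ for $\leq_A$ \cite{okada}.

\medskip\noindent{\bf Corollary}\ \ {\it For large $p$, with the maximum
taken in Achar's order,}
$$
{}^K{\rm WF}(V)=\max\{\,[\OO_K]\mid c_\OO(V)\neq0\,\}.
$$

\noindent{\it Proof.} Every element of either set $\Sigma$, $\Sigma'$ is
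a degeneration of an element of the other. By the Duality Theorem, it
also lies below that element for $\leq_A$. So the two sets have the same
maximal classes.\pfover

\end{document}
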